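\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}{Construction}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\DeclareMathOperator{\id}{Id}

\begin{document}

\title{\textbf{Zero-Error Capacity of the Infinity-Norm\\
Limited Permutation Channel from Building Blocks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study the $\ell_\infty$-limited permutation channel, which may
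  move every symbol of a $q$-ary word by up to $r$ positions. We
  determine its zero-error capacity as $r\to\infty$, uniformly in the
  alphabet size, showing it to be
  $(1-o(1))\frac{1}{2r}\log_2\binom{2r+q-1}{q-1}$. For the binary
  channel we find the capacity up to a relative error of
  $r^{-1/5}$. We also show that for $r=1$ the known covering bound,
  which is $2/3$ in the binary case, is not tight for any alphabet.
\end{abstract}

\section{Introduction}

\IEEEPARstart{Z}{ero-error} communication goes back to the work of
Shannon \cite{Sha56}. It has been studied for several channels that
disturb the timing of symbols and not their values, among them bit-shift
channels \cite{Kra94} and particle timing channels \cite{KovPop14}.
Langberg, Schwartz, and Yaakobi \cite{LanSchYaa17} introduced the
\emph{$\ell_\infty$-limited permutation channel}, in which an adversary
rearranges a $q$-ary word, moving no symbol by more than $r$ positions.
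A code for this channel is a set of words no two of which can produce
the same output. The best asymptotic rate of such codes, in bits per
symbol, is the \emph{zero-error capacity}, $C(q,r)$. The problem of
determining it has been open since the channel was introduced.

Direct and recursive constructions were given in \cite{LanSchYaa17},
together with upper bounds derived from covering codes. The channel can
rearrange any $r+1$ consecutive symbols arbitrarily, which gives the
general bound
\begin{equation}
  \label{eq:oldgen}
  C(q,r)\leq \frac{1}{r+1}\log_2\binom{r+q}{q-1}.
\end{equation}
For $r=1$, covering blocks of length three gives
\begin{equation}
  \label{eq:oldone}
  C(q,1)\leq \frac13\log_2\frac{q^3+2q}{3},
  \qquad\text{and in particular}\qquad C(2,1)\leq\frac23 .
\end{equation}
Later work has concentrated on constructions for $r=1$. A concatenation
method was introduced in \cite{Che16} and recently developed in
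\cite{BenZab26a,BenZab26b}. Codes correcting adjacent transpositions are
also studied in \cite{KovGoyKia25}. To the best of our knowledge,
neither the asymptotics of $C(q,r)$ for large $r$, nor whether the
binary bound $2/3$ is attained, has been determined.

We settle both questions. Our main result is that
\[ C(q,r)=\left(1-O\left(\frac{\log\log r}{\log r}\right)\right)
   \frac{1}{2r}\log_2\binom{2r+q-1}{q-1},\]
where the implied constant does not depend on $q$. The additive error
also tends to $0$ uniformly in $q$. Thus \eqref{eq:oldgen} is
asymptotically twice the capacity whenever $q=o(r)$. For the binary
channel we prove the sharper estimate
\[ C(2,r)=\frac{W(4r)+O(r^{-1/5})}{2r\ln 2},\]
where $W$ is the Lambert function. This also shows that the relative
error in the main result has the best possible order. Finally, we prove
that the inequalities in \eqref{eq:oldone} are strict. We do not
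determine $C(q,r)$ exactly for any fixed $r$.

Our approach resembles the work of Karni and Schwartz \cite{KarSch17}
on covering codes over permutations. They observe that only the bottom
and top values of a permutation can be \emph{exposed}, that is, be too
far from the corresponding entry of a codeword. Counting these exposures
gives the covering radius of a short building block, and long codes are
then assembled from such blocks, generalizing \cite{FarSchBru16}. Our
converse bounds have two similar steps. An exposure count shows that
any two rearrangements of $2r$ symbols have a common output, even when no
single output serves them all. A second look at the extreme symbols gives
binary building blocks of length about $5r/2$.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:general}
determines the asymptotic capacity for all alphabets, and Section
\ref{sec:binary} sharpens the result for the binary alphabet. The case
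$r=1$ is treated in Section \ref{sec:one}. Section \ref{sec:disc}
summarizes the results and lists what remains open.

\section{Notations and Definitions}
\label{sec:prelim}

We write $[a,b]\eqdef\{a,a+1,\dots,b\}$ and $[n]\eqdef[1,n]$. The
alphabet is $\Sigma\eqdef[0,q-1]$, with $q\geq 2$, and $r$ is a positive
integer. The symbol $\log$ denotes the logarithm to base $2$.
Concatenation of words is written as juxtaposition, and $\sigma^k$ is a
run of $k$ copies of the symbol $\sigma$. The \emph{composition} of a
word lists the number of occurrences of each symbol in it. Words of
length $\ell$ have $\binom{\ell+q-1}{q-1}$ possible compositions.

For $f,g\in S_n$, let $d(f,g)\eqdef\max_{i\in[n]}\abs{f(i)-g(i)}$. The
possible outputs of the channel on input $x\in\Sigma^n$ form the
\emph{ball}
\[ \cB_r(x)\eqdef\left\{x_{\pi(1)}x_{\pi(2)}\cdots x_{\pi(n)} ~:~
   \pi\in S_n,\ d(\pi,\id)\leq r\right\}.\]
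Since $d(\pi^{-1},\id)=d(\pi,\id)$, we have $z\in\cB_r(x)$ if and only if
$x\in\cB_r(z)$. In this case we say that $z$ \emph{covers} $x$, and the
two words have the same composition. Covering is preserved by
concatenation:
\begin{equation}
  \label{eq:concat}
  z\in\cB_r(x)\ \text{ and }\ z'\in\cB_r(x')
  \quad\Longrightarrow\quad zz'\in\cB_r(xx').
\end{equation}

\begin{definition}
  A set $\cC\subseteq\Sigma^n$ is an \emph{$r$-correcting code} if the
  balls $\cB_r(x)$, $x\in\cC$, are pairwise disjoint. The largest size
  of such a code is denoted by $A_q(n,r)$, and the \emph{zero-error
  capacity} is
  \[ C(q,r)\eqdef\limsup_{n\to\infty}\frac{\log A_q(n,r)}{n}.\]
\end{definition}

Following \cite{KarSch17}, a mapping $i\mapsto j$ is \emph{exposed} by a
permutation $f$ if $\abs{f(i)-j}>r$. We need the same notion for words.
Let $x$ and $z$ have the same composition. The $k$th occurrence of a
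symbol in $z$ is \emph{exposed} by $x$ if the $k$th occurrence of that
symbol in $x$ is more than $r$ positions away from it. If $x$ exposes no
symbol of $z$, then matching the occurrences in order shows that $z$
covers $x$.

\section{The Capacity for a General Alphabet}
\label{sec:general}

In this section we give an upper bound and a construction, and then show
that the two agree asymptotically. Throughout, we denote
\[ U(q,r)\eqdef\frac{1}{2r}\log\binom{2r+q-1}{q-1}.\]
The building block for the upper bound is the following property of
permutations.

\begin{lemma}
  \label{lem:mid}
  For all $f,g\in S_{2r}$ there exists $h\in S_{2r}$ with $d(f,h)\leq r$
  and $d(g,h)\leq r$.
\end{lemma}
\begin{IEEEproof}
  For $i\in[2r]$, let $m_i\eqdef\min\{f(i),g(i)\}$ and
  $M_i\eqdef\max\{f(i),g(i)\}$. The values $j\in[2r]$ for which
  $i\mapsto j$ is exposed by neither $f$ nor $g$ form the interval
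  \[ J_i\eqdef[M_i-r,m_i+r]\cap[2r].\]
  We need distinct representatives $h(i)\in J_i$, and so we verify
  Hall's condition. Every $J_i$ contains $r$ and $r+1$. Hence, for a
  nonempty $I\subseteq[2r]$, the union $\bigcup_{i\in I}J_i$ is an
  interval $[a,b]$ with $a\leq r<b$. We claim that
  \begin{equation}
    \label{eq:two}
    \abs{I}\leq 2(b-r)\qquad\text{and}\qquad \abs{I}\leq 2(r-a+1).
  \end{equation}
  The first inequality is trivial if $b=2r$. If $b<2r$, then
  $i\mapsto b+1$ is exposed for every $i\in I$, so $m_i$ is one of the
  $b-r$ bottom values. Each such value is taken once by $f$ and once by
  $g$, which gives the inequality. Similarly, the second inequality is
  trivial if $a=1$. If $a>1$, then for every $i\in I$ the value $M_i$ is
  one of the $r-a+1$ top values $[a+r,2r]$, and the same count applies.
  Averaging the two inequalities in \eqref{eq:two} gives
  $\abs{I}\leq b-a+1$, as required.
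\end{IEEEproof}

The length $2r$ cannot be increased. For the identity and the reversal in
$S_{2r+1}$, both $h(1)$ and $h(2r+1)$ would have to equal $r+1$.

\begin{lemma}
  \label{lem:upper}
  For all $q\geq2$ and $r\geq1$, we have $C(q,r)\leq U(q,r)$.
\end{lemma}
\begin{IEEEproof}
  Suppose $x,y\in\Sigma^{2r}$ have the same composition. Then there are
  $f,g\in S_{2r}$ with $x_{f(i)}=y_{g(i)}$ for all $i$. Take $h$ from
  Lemma \ref{lem:mid}, and define $z$ by $z_{h(i)}\eqdef x_{f(i)}$. Then
  $z\in\cB_r(x)\cap\cB_r(y)$.

  Now write $n=2rt+\ell$ with $0\leq\ell<2r$. Label each word of
  $\Sigma^n$ by the compositions of its first $t$ consecutive blocks of
  length $2r$, together with its last $\ell$ symbols. By the previous
  paragraph and \eqref{eq:concat}, words with the same label have
  intersecting balls. Hence
  \[ A_q(n,r)\leq q^{\ell}\binom{2r+q-1}{q-1}^{t},\]
  and the claim follows.
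\end{IEEEproof}

\begin{example}
  The quantity $\binom{\ell+q-1}{q-1}^{1/\ell}$ is the geometric mean of
  the decreasing sequence $(q-1+i)/i$, $i\in[\ell]$. Thus Lemma
  \ref{lem:upper} strictly improves \eqref{eq:oldgen} for all $q\geq2$
  and $r\geq2$. For $q=4$ and $r=10$ the bound drops from
  $\frac{1}{11}\log 364\approx0.773$ to
  $\frac{1}{20}\log 1771\approx0.540$.
\end{example}

We turn to the lower bound. The idea of the next construction is not
new. With cyclically repeating alphabets it is in substance the direct
construction of \cite{LanSchYaa17}, and it is related to the
residue-class permutation codes of \cite{TamSch10,KloLinTsaTze10}. We
state it in the form we need.

\begin{construction}
  \label{con:windows}
  Partition $[n]$ into intervals, called \emph{windows}, and assign to
  each window a nonempty subset of $\Sigma$, called its alphabet.
  Require that any two windows whose alphabets share a nonzero symbol
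  have at least $2r$ positions between them. The code consists of all
  words whose restriction to each window is a nondecreasing word over
  the alphabet of that window.
\end{construction}

\begin{lemma}
  \label{lem:lower}
  The code of Construction \ref{con:windows} is $r$-correcting.
  Consequently, for all $b\geq1$,
  \begin{equation}
    \label{eq:lowa}
    C(q,r)\geq\frac{1}{2r+b}\log\binom{b+q-1}{q-1},
  \end{equation}
  and if $2\leq m\leq q$, $(m-1)b\geq2r$, and $k\eqdef\floor{q/m}$, then
  \begin{equation}
    \label{eq:lowb}
    C(q,r)\geq\frac{1}{b}\log\binom{b+k-1}{b}.
  \end{equation}
\end{lemma}
\begin{IEEEproof}
  Let $x$ be a codeword and $z\in\cB_r(x)$. Fix a window and a nonzero
  symbol $\sigma$ of its alphabet. The copies of $\sigma$ that start in
  the window end within distance $r$ of it. All other copies start at
  distance at least $2r+1$ from it, and so end at distance more than
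  $r$. Thus $z$ determines how many times $x$ contains each nonzero
  symbol in each window, and these numbers determine $x$.

  For \eqref{eq:lowa}, alternate windows of length $b$ and alphabet
  $\Sigma$ with windows of length $2r$ and alphabet $\{0\}$. For
  \eqref{eq:lowb}, use windows of length $b$ whose alphabets run
  cyclically through $m$ disjoint $k$-subsets of $\Sigma$.
\end{IEEEproof}

To compare the bounds we use the function
\[ \psi(t)\eqdef(1+t)\log(1+t)-t\log t,\qquad \psi(0)\eqdef 0.\]
It is increasing and concave, and $t\psi'(t)=t\log(1+1/t)\leq\log e$.
Therefore, for $t>0$ and $0<\theta\leq1$,
\begin{equation}
  \label{eq:psi}
  \psi(\theta t)\geq\theta\psi(t)\qquad\text{and}\qquad
  \psi(\theta t)\geq\psi(t)-\log\frac1\theta .
\end{equation}
For positive integers $a$ and $b$, the entropy estimates for binomial
coefficients \cite[Ch.~10, Lemma 7]{MacSlo77} give
\begin{equation}
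  \label{eq:binom}
  b\,\psi\left(\frac ab\right)-\frac12\log\left(8\min\{a,b\}\right)
  \leq\log\binom{a+b}{b}\leq b\,\psi\left(\frac ab\right).
\end{equation}

\begin{theorem}
  \label{th:main}
  There are absolute constants $c$ and $r_0$ such that for all
  $r\geq r_0$ and all $q\geq2$,
  \[ 0\leq U(q,r)-C(q,r)\leq
     c\cdot\min\left\{\frac{\log\log r}{\log r}\,U(q,r),\ r^{-1/4}\right\}.\]
\end{theorem}
\begin{IEEEproof}
  The left inequality is Lemma \ref{lem:upper}. Write $U=U(q,r)$ and
  $C=C(q,r)$. We assume that $r$ is large. All implied constants below
  are absolute.

  Suppose first that $q\leq\sqrt r$, and take $b\eqdef\ceil{2r/\log r}$
  in \eqref{eq:lowa}. Since $(b+i)/(2r+i)\geq1/\log r$ for all $i\geq1$,
  \[ \log\binom{b+q-1}{q-1}\geq 2rU-(q-1)\log\log r.\]
  Additionally, $2rU\geq(q-1)\log(2r/q)\geq\frac12(q-1)\log r$. Hence
  \[ C\geq\frac{2r}{2r+b}\left(1-\frac{2\log\log r}{\log r}\right)U
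     =\left(1-O\left(\frac{\log\log r}{\log r}\right)\right)U.\]
  The additive bound is immediate in this case, since
  $U=O(r^{-1/2}\log r)$.

  Suppose now that $q>\sqrt r$, and define
  \[ m\eqdef\ceil{r^{1/4}},\qquad b\eqdef\ceil{\frac{2r}{m-1}},\qquad
     a\eqdef\floor{\frac qm}-1,\qquad \mu\eqdef\min\{a,b\},\qquad
     t\eqdef\frac{q}{2r}.\]
  Then $\mu\geq\frac12r^{1/4}$. We also have $ma\geq q(1-O(r^{-1/4}))$
  and $mb\leq2r(1+O(r^{-1/4}))$. Thus $a/b\geq\theta t$ for some
  $\theta\leq1$ with $\theta=1-O(r^{-1/4})$. By \eqref{eq:lowb} and
  \eqref{eq:binom},
  \begin{equation}
    \label{eq:compare}
    C\geq\psi\left(\frac ab\right)-\frac{\log(8\mu)}{2b}
    \qquad\text{and}\qquad U\leq\psi(t).
  \end{equation}
  Since $\mu\leq b$ and $b\geq r^{3/4}$, the second inequality of
  \eqref{eq:psi} now gives $C\geq U-O(r^{-1/4})$. For the relative bound,
  note that $b\,\psi(a/b)\geq\log\binom{a+b}{b}\geq\mu$. Therefore
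  \eqref{eq:compare} and the first inequality of \eqref{eq:psi} give
  \[ C\geq\left(1-\frac{\log(8\mu)}{2\mu}\right)\psi\left(\frac ab\right)
     \geq\left(1-O\left(r^{-1/4}\log r\right)\right)U,\]
  which is stronger than required.
\end{IEEEproof}

\begin{corollary}
  \label{cor:regimes}
  As $r\to\infty$,
  \[ C(q,r)=\begin{cases}
     (1+o(1))\dfrac{(q-1)\log r}{2r} & \text{if $q$ is fixed},\\[2mm]
     \psi(\lambda/2)+o(1) & \text{if } q/r\to\lambda\in(0,\infty),\\[1mm]
     \log\dfrac{eq}{2r}+o(1) & \text{if } q/r\to\infty.
  \end{cases}\]
\end{corollary}
\begin{IEEEproof}
  The first case follows from the relative bound of Theorem
  \ref{th:main}. For the other two we use the additive bound. By
  \eqref{eq:binom}, $U(q,r)=\psi\left(\frac{q-1}{2r}\right)-O\left(\frac{\log r}{r}\right)$
  uniformly in $q$, and $\psi(t)=\log(et)+o(1)$ as $t\to\infty$.
\end{IEEEproof}

\section{The Binary Channel}
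\label{sec:binary}

For $q=2$, Theorem \ref{th:main} leaves a relative error of order
$\log\log r/\log r$. We reduce it to a negative power of $r$ by using
building blocks of varying lengths in both bounds. Throughout this
section $r\geq2$ and $s\eqdef\floor{r/2}$.

\begin{lemma}
  \label{lem:centers}
  Let $x$ be a word with $n_0$ zeros and $n_1$ ones.
  \begin{enumerate}
  \item If $n_0\leq2r$ and $n_1\leq r$, then $x$ is covered by
    $0^{\floor{n_0/2}}1^{n_1}0^{\ceil{n_0/2}}$. The same holds with the
    roles of $0$ and $1$ exchanged.
  \item If $n_0,n_1\in[2s,r+s]$, then $x$ is covered by one of the four
    words
    \[ u\,0^{n_0-2s}\,1^{n_1-2s}\,v,\qquad u,v\in\{0^s1^s,\,1^s0^s\}.\]
  \end{enumerate}
\end{lemma}
\begin{IEEEproof}
  Define the \emph{level} of a symbol in a binary word to be the number
  of opposite symbols preceding it. The $k$th occurrence of a symbol is
  at position $k$ plus its level. Hence it is exposed exactly when its
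  levels in the two words differ by more than $r$. The level of a one
  lies in $[0,n_0]$, and the level of a zero lies in $[0,n_1]$.

  In the first claim no zero is exposed, since $n_1\leq r$. Every one of
  the proposed word has level $\floor{n_0/2}$, which is within $r$ of
  every element of $[0,n_0]$. Thus no one is exposed either.

  In the second claim, a one with level in $[s,n_0-s]$ cannot be exposed,
  because $n_0-s\leq r$. Neither can a zero with level in $[s,n_1-s]$.
  This accounts for every symbol of each of the four words, except for
  the first $s$ and the last $s$ symbols. If in $x$ the $s$th zero
  precedes the $s$th one, take $u=0^s1^s$. The first $s$ zeros then have
  level $0$ in the proposed word and level less than $s$ in $x$, so they
  are not exposed. Otherwise take $u=1^s0^s$, and argue in the same way
  for the first $s$ ones. The word $v$ is chosen by the same rule,
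  reading both words from right to left.
\end{IEEEproof}

\begin{lemma}
  \label{lem:binupper}
  If $\xi\in(0,1)$ satisfies
  \begin{equation}
    \label{eq:binupper}
    \frac{2\xi^{2r+1}}{1-\xi}+3r\,\xi^{2r+s}\leq1,
  \end{equation}
  then $C(2,r)\leq\log(1/\xi)$.
\end{lemma}
\begin{IEEEproof}
  We find a set $\cU$ of building blocks such that every word of length
  at least $2r+s$ has a prefix covered by a member of $\cU$. Suppose that
  the first $2r+s$ symbols of the word consist of $n_0$ zeros and $n_1$
  ones.

  If $n_1<s$, then $n_0\geq2r+1$. The shortest prefix with $2r+1$ zeros
  has the form $x0$, where $x$ has $2r$ zeros and $w<s$ ones. By the
  first part of Lemma \ref{lem:centers} and \eqref{eq:concat}, this
  prefix is covered by $0^r1^w0^{r+1}$. We place these $s$ words in
  $\cU$. We also add their complements, which handle the case $n_0<s$.

  Otherwise $n_0,n_1\in[s,2r]$, and we cover the prefix of length $2r+s$.
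  There are $2r-s+1$ possible compositions. If $\min\{n_0,n_1\}\leq r$,
  one word suffices by the first part of Lemma \ref{lem:centers}. The
  remaining $s-1$ compositions have $n_0,n_1\in[r+1,r+s-1]$, and four
  words suffice for each of them by the second part. This adds at most
  $2r-s+1+3(s-1)\leq3r$ words of length $2r+s$ to $\cU$.

  By \eqref{eq:binupper} we have $\sum_{u\in\cU}\xi^{\abs u}\leq1$, where
  $\abs u$ is the length of $u$. Induction on $\ell$ then shows that at
  most $\xi^{-\ell}$ concatenations of members of $\cU$ have length
  $\ell$. Removing covered prefixes repeatedly and using
  \eqref{eq:concat}, every word of length $n$ is covered by such a
  concatenation followed by fewer than $2r+s$ arbitrary symbols. There
  are at most $2^{2r+s}\xi^{-n}$ words of this form. Each of them covers
  at most one codeword of an $r$-correcting code, so
  $A_2(n,r)\leq2^{2r+s}\xi^{-n}$.
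\end{IEEEproof}

The matching codes are obtained by concatenation, in the manner of
\cite{Che16}. Runs of ones separated by long runs of zeros are familiar
from codes for shift and timing channels \cite{Kra94,KovPop14}. The
point here is that such blocks may be mixed freely with their
complements.

\begin{construction}
  \label{con:binary}
  Let
  \[ \cV\eqdef\left\{1^w0^{2r+1},\ 0^w1^{2r+1} ~:~ w\in[0,r]\right\}.\]
  The code consists of all concatenations of members of $\cV$ whose total
  length is $n$.
\end{construction}

\begin{lemma}
  \label{lem:binlower}
  The code of Construction \ref{con:binary} is $r$-correcting.
  Consequently, if $\xi\in(0,1)$ satisfies
  \begin{equation}
    \label{eq:binlower}
    \frac{2\xi^{2r+1}\left(1-\xi^{r+1}\right)}{1-\xi}\geq1,
  \end{equation}
  then $C(2,r)\geq\log(1/\xi)$.
\end{lemma}
\begin{IEEEproof}
  Let $\nu_\sigma(x,m)$ count the occurrences of $\sigma$ among the first
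  $m$ symbols of $x$. If $z\in\cB_r(x)$, then
  \begin{equation}
    \label{eq:prefix}
    \nu_\sigma(x,m-r)\leq\nu_\sigma(z,m)\leq\nu_\sigma(x,m+r).
  \end{equation}
  Let $x$ and $y$ come from different sequences of blocks of total length
  $n$, and assume to the contrary that $z\in\cB_r(x)\cap\cB_r(y)$.
  Suppose that the common initial blocks contain $a$ ones and $b$ zeros,
  and let the next blocks of $x$ and $y$ have parameters $w$ and $w'$.
  Exchanging $x$ and $y$, and complementing all words if necessary, we
  may assume that $w\leq w'$ and that the next block of $x$ is
  $1^w0^{2r+1}$. Set $m\eqdef a+b+w+r+1$. By \eqref{eq:prefix},
  \[ \nu_1(z,m)\leq\nu_1(x,m+r)=a+w.\]
  If the next block of $y$ is $1^{w'}0^{2r+1}$, then $w'>w$, and
  \[ \nu_1(z,m)\geq\nu_1(y,m-r)=a+w+1,\]
  a contradiction. If it is $0^{w'}1^{2r+1}$, then
  \[ \nu_0(z,m)\leq\nu_0(y,m+r)=b+w'\leq b+r.\]
  Hence $m=\nu_0(z,m)+\nu_1(z,m)\leq a+b+w+r$, again a contradiction.

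  Thus different sequences of blocks give words with disjoint balls, and
  in particular distinct words. The code sizes therefore have generating
  function $1/(1-V(\xi))$, where $V(\xi)\eqdef\sum_{v\in\cV}\xi^{\abs v}$
  is the left-hand side of \eqref{eq:binlower}. If $V(\xi)\geq1$, the
  radius of convergence is at most $\xi$, which proves the bound.
\end{IEEEproof}

Recall that for $t>0$, $W(t)$ is the positive solution $\omega$ of
$\omega e^\omega=t$.

\begin{theorem}
  \label{th:binary}
  For all sufficiently large $r$,
  \[ \abs{\,2r\ln2\cdot C(2,r)-W(4r)\,}\leq r^{-1/5}.\]
  In particular,
  \[ C(2,r)=\frac{\log r-\log\ln r+2+o(1)}{2r}.\]
\end{theorem}
\begin{IEEEproof}
  Let $\omega\eqdef W(4r)=\ln(4r)-\ln\ln r+o(1)$. For
  $\delta=\pm r^{-1/5}$ define
  $\xi\eqdef\exp\left(-\frac{\omega+\delta}{2r}\right)$. Then
  \[ \xi^{2r}=\frac{\omega e^{-\delta}}{4r}
     \qquad\text{and}\qquad
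     1-\xi=\frac{\omega+\delta}{2r}\left(1+O\left(\frac{\log r}{r}\right)\right),\]
  and therefore
  \begin{equation}
    \label{eq:mainterm}
    \frac{2\xi^{2r+1}}{1-\xi}
    =\frac{\omega e^{-\delta}}{\omega+\delta}
     \left(1+O\left(\frac{\log r}{r}\right)\right)
    =1-(1+o(1))\delta.
  \end{equation}
  The other terms in \eqref{eq:binupper} and \eqref{eq:binlower} satisfy
  \[ 3r\,\xi^{2r+s}=O\left(r^{-1/4}(\log r)^{5/4}\right)
     \qquad\text{and}\qquad
     \xi^{r+1}=O\left(r^{-1/2}(\log r)^{1/2}\right),\]
  so both are $o(\abs\delta)$. By \eqref{eq:mainterm}, for large $r$,
  inequality \eqref{eq:binupper} holds when $\delta=r^{-1/5}$, and
  inequality \eqref{eq:binlower} holds when $\delta=-r^{-1/5}$. Lemmas
  \ref{lem:binupper} and \ref{lem:binlower} complete the proof.
\end{IEEEproof}

Since $U(2,r)=\frac{1}{2r}\log(2r+1)$, Theorem \ref{th:binary} gives
\[ 1-\frac{C(2,r)}{U(2,r)}=(1+o(1))\frac{\log\log r}{\log r}.\]
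Hence the relative error in Theorem \ref{th:main} cannot be improved
uniformly in $q$.

\section{The Channel of Radius One}
\label{sec:one}

For $r=1$ the channel applies disjoint transpositions of adjacent
symbols. The bound \eqref{eq:oldone} comes from the building-block code
$D\subseteq\Sigma^3$ consisting of the words $aba$, for $a,b\in\Sigma$,
and the words $abc$ and $cba$, for $a<b<c$. It has
\[ \abs D=q^2+2\binom q3=\frac{q^3+2q}{3}\]
words, and it covers $\Sigma^3$. By \eqref{eq:concat}, $D^L$ covers
$\Sigma^{3L}$. The binary words of $D$ are $000$, $010$, $101$, and
$111$, one for each possible number of ones.

We improve on $D^L$ by allowing weights. A \emph{fractional covering} of
$X\subseteq\Sigma^\ell$ is a function $y:\Sigma^\ell\to[0,\infty)$ such
that $\sum_{z\in\cB_1(x)}y(z)\geq1$ for all $x\in X$. Its \emph{weight}
is $\abs y\eqdef\sum_z y(z)$. The next lemma is the standard fractional
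covering bound (see \cite{Sha56,KulKiy13,FazVarYaa15}).

\begin{lemma}
  \label{lem:frac}
  If $y$ is a fractional covering of $\Sigma^\ell$, then
  $C(q,1)\leq\frac1\ell\log\abs y$.
\end{lemma}
\begin{IEEEproof}
  Write $n=t\ell+\ell'$ with $0\leq\ell'<\ell$. For $z\in\Sigma^n$, let
  $Y(z)$ be the product of the values of $y$ on the first $t$ consecutive
  blocks of length $\ell$ of $z$. By \eqref{eq:concat}, the sum of $Y$
  over any ball is at least $1$. The balls of a code are disjoint, so
  $A_q(n,1)\leq\sum_zY(z)=q^{\ell'}\abs y^t$.
\end{IEEEproof}

It suffices to gain on a single composition. Let $X_L$ be the set of
words with $16$ ones and $3L-16$ zeros. The asymptotic notation below
refers to $L\to\infty$.

\begin{lemma}
  \label{lem:sparse}
  The set $X_L$ has a fractional covering of weight at most
  \[ \binom{L+5}{16}+\frac{19}{2}\binom{L}{15}+O(L^{14}).\]
\end{lemma}
\begin{IEEEproof}
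  We describe a word of $X_L$ by the positions $p_1<\dots<p_{16}$ of its
  ones, and call the $15$ differences $p_{i+1}-p_i$ its \emph{gaps}. The
  fractional covering is a sum $y_1+y_2+y_3$ of functions supported on
  $X_L$.

  Let $y_1$ be the indicator of the words with at least two gaps smaller
  than $3$. Each of these words covers itself, and $\abs{y_1}=O(L^{14})$.

  Let $y_2$ be the indicator of the words of $D^L\cap X_L$ whose first or
  last block is not $000$. These cover every word with $p_1=1$ or
  $p_{16}=3L$. A word of $D^L\cap X_L$ is determined by the number of
  ones in each of its blocks, so
  \[ \abs{y_2}\leq2\binom{L+14}{15}=2\binom{L}{15}+O(L^{14}).\]

  Finally, if all the gaps of $z\in X_L$ are congruent to $2$ modulo $3$,
  and exactly $N$ of them equal $2$, set
  \[ y_3(z)\eqdef\frac13\left(\frac32\right)^{N}.\]
  Set $y_3(z)\eqdef0$ for all other words.

  We check that $y_3$ handles the remaining words. Let $x\in X_L$ have
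  $p_1>1$, $p_{16}<3L$, and at most one gap smaller than $3$. For each
  $\epsilon_1\in\{-1,0,1\}$, there are unique
  $\epsilon_2,\dots,\epsilon_{16}\in\{-1,0,1\}$ such that
  \[ (p_{i+1}+\epsilon_{i+1})-(p_i+\epsilon_i)\equiv2\pmod3
     \qquad\text{for all } i\in[15].\]
  Over the three choices of $\epsilon_1$, each $\epsilon_i$ takes all
  three values. We try to move the $i$th one to position $p_i+\epsilon_i$
  by transposing it with a neighbouring zero, for all $i$
  simultaneously. There are three cases for a gap $p_{i+1}-p_i$.
  \begin{itemize}
  \item If the gap is at least $3$, the two moves involve disjoint
    positions and preserve the order of the two ones.
  \item If the gap is $2$, then $\epsilon_{i+1}=\epsilon_i$. The two
    moves again involve disjoint positions, and the new gap is $2$.
  \item If the gap is $1$, then $(\epsilon_i,\epsilon_{i+1})$ is
    $(-1,0)$, $(0,1)$, or $(1,-1)$. The first two choices are legal and
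    give a new gap of $2$. We discard the third.
  \end{itemize}
  Hence, if no gap of $x$ equals $1$, then $\cB_1(x)$ contains three
  distinct words with $y_3\geq\frac13$. If one gap equals $1$, then it
  contains two distinct words with $y_3\geq\frac12$. In both cases the
  total is at least $1$.

  It remains to find $\abs{y_3}$. A word in the support of $y_3$ has its
  first one at position $3j_0+\eta$, with $\eta\in\{1,2,3\}$, and has
  gaps $2+3j_i$, $i\in[15]$. Here $j_0,\dots,j_{15}\geq0$, and the word
  fits in length $3L$ exactly when $j_0+\dots+j_{15}\leq L-11$. For each
  $\eta$ there are $\binom{L+5}{16}$ solutions. Of these,
  $\binom{L+4}{15}$ have a prescribed $j_i$ equal to zero, and
  $O(L^{14})$ have two or more of $j_1,\dots,j_{15}$ equal to zero. Thus
  \[ \abs{y_3}=\binom{L+5}{16}+\frac{15}{2}\binom{L}{15}+O(L^{14}).\]
  Adding the three weights proves the claim.
\end{IEEEproof}

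\begin{theorem}
  \label{th:one}
  For all $q\geq2$,
  \[ C(q,1)<\frac13\log\frac{q^3+2q}{3}.\]
  In particular, $C(2,1)<2/3$.
\end{theorem}
\begin{IEEEproof}
  The words of $D^L\cap X_L$ correspond to the vectors in
  $\{0,1,2,3\}^L$ with sum $16$. There are $\binom{L+15}{16}$ nonnegative
  integer vectors with this sum, and only $O(L^{13})$ of them have an
  entry exceeding $3$. Therefore
  \[ \abs{D^L\cap X_L}=\binom{L+15}{16}-O(L^{13})
     =\binom{L+5}{16}+10\binom{L}{15}+O(L^{14}).\]
  Since $\frac{19}{2}<10$, we may fix $L$ so large that the fractional
  covering $y$ of Lemma \ref{lem:sparse} has $\abs y<\abs{D^L\cap X_L}$.

  Covering preserves composition, so every word outside $X_L$ is covered
  by a word of $D^L\setminus X_L$. Adding the indicator of
  $D^L\setminus X_L$ to $y$ thus gives a fractional covering of
  $\Sigma^{3L}$ of weight strictly less than $\abs D^L$. The claim
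  follows from Lemma \ref{lem:frac}.
\end{IEEEproof}

\section{Discussion}
\label{sec:disc}

We determined the zero-error capacity of the $\ell_\infty$-limited
permutation channel for large radius and every alphabet size. The factor
of two lost in \eqref{eq:oldgen} comes from asking for one output that is
shared by all rearrangements of a block. A converse bound needs only a
common output for each pair of rearrangements, and by Lemma \ref{lem:mid}
this allows blocks almost twice as long.

The accuracy of our results depends on the alphabet. For $q=2$, Theorem
\ref{th:binary} determines $2rC(2,r)$ up to a vanishing additive error.
For fixed $q\geq3$, inequality \eqref{eq:lowa} with $b=\ceil{2r/\log r}$,
together with Lemma \ref{lem:upper}, gives only
\[ (q-1)(\log r-\log\log r)-O(1)\leq 2r\,C(q,r)\leq(q-1)\log r+O(1).\]
The binary case suggests that the left-hand side is the correct one, but
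we have not proved this.

The exact value of $C(2,1)$ remains open. Theorem \ref{th:one} shows that
no construction, including the concatenation schemes of
\cite{Che16,BenZab26a,BenZab26b}, can approach $2/3$ arbitrarily closely.
Its proof gains on a single composition of a long block, so the
improvement it yields is very small, and we have not estimated it.
Optimizing fractional coverings over all compositions is a natural way to
look for a numerically significant bound.

\begin{thebibliography}{99}

\bibitem{BenZab26a}
N.~Ben Shimon and A.~L. Zabokritskiy (Yohananov), ``A $q$-ary local
criterion for the radius-one limited permutation channel and
almost-optimal binary block-concatenation codes,'' arXiv:2606.26905, 2026.

\bibitem{BenZab26b}
N.~Ben Shimon and A.~L. Zabokritskiy (Yohananov), ``Extinction depth and
$q$-ary error-correcting codes for the limited permutation channel,''
arXiv:2607.19566, 2026.

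\bibitem{Che16}
Y.~M. Chee, H.~M. Kiah, S.~Ling, T.~T. Nguyen, V.~K. Vu, and X.~Zhang,
``String concatenation construction for Chebyshev permutation channel
codes,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2016.

\bibitem{FarSchBru16}
F.~Farnoud, M.~Schwartz, and J.~Bruck, ``Bounds for permutation
rate-distortion,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~2, 2016.

\bibitem{FazVarYaa15}
A.~Fazeli, A.~Vardy, and E.~Yaakobi, ``Generalized sphere packing
bound,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~5, 2015.

\bibitem{KarSch17}
R.~Karni and M.~Schwartz, ``Infinity-norm permutation covering codes from
cyclic groups,'' arXiv:1703.00500, 2017.

\bibitem{KloLinTsaTze10}
T.~Kl{\o}ve, T.-T. Lin, S.-C. Tsai, and W.-G. Tzeng, ``Permutation arrays
under the Chebyshev distance,'' \emph{IEEE Trans. Inf. Theory}, vol.~56,
no.~6, 2010.

\bibitem{KovGoyKia25}
M.~Kova\v{c}evi\'c, K.~Goyal, and H.~M. Kiah, ``Bounds on codes
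correcting transpositions of consecutive symbols,'' arXiv:2509.06692,
2025.

\bibitem{KovPop14}
M.~Kova\v{c}evi\'c and P.~Popovski, ``Zero-error capacity of a class of
timing channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~11, 2014.

\bibitem{Kra94}
V.~Yu. Krachkovsky, ``Bounds on the zero-error capacity of the
input-constrained bit-shift channel,'' \emph{IEEE Trans. Inf. Theory},
vol.~40, no.~4, 1994.

\bibitem{KulKiy13}
A.~A. Kulkarni and N.~Kiyavash, ``Nonasymptotic upper bounds for deletion
correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~8, 2013.

\bibitem{LanSchYaa17}
M.~Langberg, M.~Schwartz, and E.~Yaakobi, ``Coding for the
$\ell_\infty$-limited permutation channel,'' \emph{IEEE Trans. Inf.
Theory}, vol.~63, no.~12, 2017.

\bibitem{MacSlo77}
F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The Theory of
Error-Correcting Codes}. North-Holland, 1977.

\bibitem{Sha56}
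C.~E. Shannon, ``The zero error capacity of a noisy channel,'' \emph{IRE
Trans. Inf. Theory}, vol.~2, no.~3, 1956.

\bibitem{TamSch10}
I.~Tamo and M.~Schwartz, ``Correcting limited-magnitude errors in the
rank-modulation scheme,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~6,
2010.

\end{thebibliography}

\end{document}
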